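\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}

\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ze}{{\bar 0}}
\newcommand{\un}{{\bar 1}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}

\begin{document}

\title[The Amitsur-Levitzki theorem for $\osp(1,2n)$]{An elementary proof of
the Amitsur-Levitzki theorem for the Lie superalgebra $\osp(1,2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gi\'e, Pinczon and Ushirobira showed that the standard super polynomial of
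order $4n+2$ vanishes on $\osp(1,2n)$. We deduce this from the ordinary
Cayley-Hamilton theorem by one matrix factorization. We also show, for every
$n$, that the order $4n+2$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

According to Amitsur and Levitzki \cite{AL}, any $2n$ complex matrices of size
$n$ satisfy
\[ \sum_{\sigma\in\Sk_{2n}} \e(\sigma)\, X_{\sigma(1)}\cdots X_{\sigma(2n)}=0. \]
Kostant \cite{Kostant} derived this identity from Lie algebra cohomology. A much
shorter route was published by Rosset \cite{Rosset}; in \cite{LL} it is also
attributed to J.~Bernstein, and it is developed further in \cite{Procesi,Itoh}.
One forms $\Xi=\sum\xi_iX_i$ with anticommuting variables $\xi_i$. The entries of
$\Xi^2$ commute and its positive powers have trace zero, so the Cayley-Hamilton
theorem gives $\Xi^{2n}=0$.

For homogeneous elements of the Lie superalgebra $\gl(p,q)$, the alternating sum
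is replaced by the standard super polynomial
\begin{equation}\label{eq:A}
\Ac_k(X_1,\dots,X_k):=\sum_{\sigma\in\Sk_k}\e(\sigma)\,\e(\sigma,\Xc)\,
X_{\sigma(1)}\cdots X_{\sigma(k)},
\end{equation}
with the sign $\e(\sigma,\Xc)$ recalled in Section \ref{sec:not}. Our purpose is
to give a short proof of the following result.

\begin{thmintro}[Gi\'e, Pinczon, Ushirobira \cite{GPU}]
The polynomial $\Ac_{4n+2}$ vanishes identically on
$\osp(1,2n)\subset\gl(1,2n)$.
\end{thmintro}

The only earlier proof we know is that of \cite{GPU}, which is modelled on
Kostant's. It constructs a transgression operator for Lie superalgebras, computes
it on super traces, and invokes the Chevalley restriction theorem for
$\osp(1,2n)$. The proof below needs no cochains, no transgression and no
description of the invariants. Its only outside ingredients are the
Cayley-Hamilton theorem and Newton's formulae over a commutative ring.

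We follow Rosset's plan. Its formal part (Lemma \ref{lem:Xi}) is essentially
known for superalgebras: see \cite{LL}, after Dzhumadildaev, for the use of a
generic element, and \cite{GPU,LL} for the vanishing of $\str\Ac_{2k}$. We
reprove what we use. The obstacle is the last step, because the entries of
$\Xi^2$ no longer commute. There are Cayley-Hamilton identities for general
supermatrices \cite{UM,KV,BK}, but those written with super traces are not monic,
and they say nothing when the super traces vanish.

The observation that removes this obstacle is that an orthosymplectic supermatrix
with invertible symplectic block has zero Schur complement. It therefore factors
as $PQ$, where $QP$ is a matrix of size $2n$ with \emph{commuting} entries. This
yields a monic identity of degree $2n+1$ (Proposition \ref{prop:CH}), and the
order $4n+2$ is twice this degree. The identity is akin to those just cited and
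to the characteristic identities of \cite{Gould}, and we claim no priority for
its statement.

The same notation settles a point left open at the end of \cite{GPU}, where
$\Ac_{4n+1}$ is reported to be nonzero on $\osp(1,2n)$ for $n=1,2$. Proposition
\ref{prop:sharp} proves this for all $n$. It plays no part in the proof of the
theorem.

\section{Notations}\label{sec:not}

\subsection{Matrices and signs}

Fix $n\geq1$. Associative algebras are unital and over $\CC$. Matrices with
entries in such an algebra are multiplied and transposed in the ordinary way,
without extra signs.

The rows and columns of a matrix of size $2n+1$ are indexed by $0,\dots,2n$. Put
$|0|=0$ and $|a|=1$ for $a\geq1$. The super trace is
$\str N:=\sum_a(-1)^{|a|}N_{aa}$. A complex matrix $X\in\gl(1,2n)$ is homogeneous
of parity $x\in\ZZ_2$ if $X_{ab}=0$ whenever $|a|+|b|\not\equiv x \pmod 2$.

Let $\Xc=(X_1,\dots,X_k)$ consist of homogeneous matrices of parities
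$x_1,\dots,x_k$. In \eqref{eq:A}, $\e(\sigma)$ is the signature and
\[ \e(\sigma,\Xc):=\prod_{i<j,\ \sigma(i)>\sigma(j)}
(-1)^{x_{\sigma(i)}x_{\sigma(j)}}. \]
The map $\Ac_k$ is extended by multilinearity to arbitrary arguments. Note that
$\Ac_2$ is the super bracket.

\subsection{The orthosymplectic Lie superalgebra}

For a column $v$ of length $2n$ and a square matrix $A$ of size $2n$, write
\[ M(v,A):=\begin{pmatrix}0&v^\T J\\ v&A\end{pmatrix},
\qquad\text{where}\quad J:=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}. \]
Thus $J^\T=J^{-1}=-J$. The subalgebra of $\gl(1,2n)$ preserving the
supersymmetric form with matrix $\operatorname{diag}(-1,J)$ is
\[ \g:=\osp(1,2n)=\{M(v,A)\mid v\in\CC^{2n},\ A\in\gl(2n),\
JA\text{ symmetric}\}. \]
Its even elements are the $M(0,A)$ and its odd elements are the $M(v,0)$. Any
other nondegenerate even supersymmetric form gives a subalgebra conjugate to this
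one by an even matrix, so the choice does not affect the theorem.

\section{A Cayley-Hamilton identity for $\osp(1,2n)$}

Recall the classical statement. If $E$ is a square matrix of size $2n$ over a
commutative $\CC$-algebra, then by the Cayley-Hamilton theorem and Newton's
formulae,
\begin{equation}\label{eq:CH}
\sum_{j=0}^{2n}c_jE^{2n-j}=0,\qquad\text{where}\quad
c_0=1,\quad jc_j=-\sum_{k=1}^jc_{j-k}\Tr(E^k).
\end{equation}

Let $S=S_\ze\oplus S_\un$ be a supercommutative algebra: even elements are
central and odd elements anticommute. Let $\g(S)$ be the set of matrices
$M(\gamma,D)$ such that $\gamma$ has entries in $S_\un$, $D$ has entries in
$S_\ze$, and $JD$ is symmetric. For $Y\in\g(S)$, define $c_j(Y)\in S_\ze$ by
\[ c_0(Y):=1,\qquad jc_j(Y):=\sum_{k=1}^jc_{j-k}(Y)\str(Y^k). \]

\begin{prop}\label{prop:CH}
Every $Y\in\g(S)$ satisfies $\sum_{j=0}^{2n}c_j(Y)\,Y^{2n+1-j}=0$.
\end{prop}

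\begin{proof}
Let $Y=M(\gamma,D)$. Suppose first that $D$ is invertible, and consider the row
$\delta:=\gamma^\T JD^{-1}$, which has odd entries. The matrix
$JD^{-1}=J(JD)^{-1}J$ is symmetric and the entries of $\gamma$ anticommute, so
$\delta\gamma=0$. Hence
\[ Y=\begin{pmatrix}\delta\gamma&\delta D\\ \gamma&D\end{pmatrix}=PQ,
\qquad\text{with}\quad P:=\begin{pmatrix}\delta\\ I_{2n}\end{pmatrix},\quad
Q:=\begin{pmatrix}\gamma&D\end{pmatrix}. \]
The matrix $E:=QP=\gamma\delta+D$ has size $2n$ and entries in the commutative
algebra $S_\ze$. For $k\geq1$ we have $Y^k=PE^{k-1}Q$. Since the entries of
$\delta$ anticommute with those of $\gamma$,
\[ \str(Y^k)=\delta E^{k-1}\gamma-\Tr(E^{k-1}D)
=-\Tr\bigl(E^{k-1}(\gamma\delta+D)\bigr)=-\Tr(E^k). \]
So the $c_j(Y)$ are the coefficients $c_j$ of \eqref{eq:CH}. Multiplying
\eqref{eq:CH} by $P$ on the left and by $Q$ on the right gives the identity.

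For arbitrary $D$, let $t$ be an even central indeterminate and let
$S':=S((t^{-1}))$ be the algebra of formal Laurent series in $t^{-1}$. The matrix
$Y_t:=M(\gamma,D+tJ)$ lies in $\g(S')$, because $J(D+tJ)=JD-tI_{2n}$ is
symmetric. Its block $D+tJ=tJ(I_{2n}-t^{-1}JD)$ is invertible by the geometric
series. The identity therefore holds for $Y_t$. All its terms have entries in
$S[t]\subset S'$, and we set $t=0$.
\end{proof}

\section{Standard super polynomials as powers of a matrix}\label{sec:Xi}

Let $X_1,\dots,X_m\in\g$ be homogeneous, of parities $x_1,\dots,x_m$. Let $R$ be
the algebra with generators $\xi_1,\dots,\xi_m$ and relations
\[ \xi_i\xi_j=-(-1)^{x_ix_j}\xi_j\xi_i\qquad(1\leq i,j\leq m). \]
The monomials $\xi_1^{k_1}\cdots\xi_m^{k_m}$, with $k_i\leq1$ whenever $x_i=0$,
form a basis of $R$. We say that $\xi_{i_1}\cdots\xi_{i_k}$ has \emph{length} $k$
and \emph{parity} $x_{i_1}+\dots+x_{i_k}$. Monomials $f,g$ of lengths $k,l$ and
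parities $\varphi,\psi$ satisfy
\begin{equation}\label{eq:comm}
fg=(-1)^{kl+\varphi\psi}gf.
\end{equation}
In particular, the monomials of even length span a subalgebra $S$ which is
supercommutative when graded by parity. Set
\[ \Xi:=\xi_1X_1+\dots+\xi_mX_m, \]
a matrix of size $2n+1$ with entries in $R$.

\begin{lem}\label{lem:Xi}
The matrix $\Xi$ has the following properties.
\begin{itemize}
\item[(1)] The coefficient of $\xi_1\cdots\xi_m$ in $\Xi^m$ is
$\Ac_m(X_1,\dots,X_m)$. For all $k\geq1$,
\begin{equation}\label{eq:power}
\Xi^k=\frac1{k!}\sum_{i_1,\dots,i_k}\xi_{i_1}\cdots\xi_{i_k}\,
\Ac_k(X_{i_1},\dots,X_{i_k}).
\end{equation}
\item[(2)] $\Xi^2\in\g(S)$.
\item[(3)] $\str(\Xi^{2k})=0$ for all $k\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
(1) With $\Xc=(X_{i_1},\dots,X_{i_k})$, the relations of $R$ give
\[ \xi_{i_{\sigma(1)}}\cdots\xi_{i_{\sigma(k)}}
=\e(\sigma)\,\e(\sigma,\Xc)\,\xi_{i_1}\cdots\xi_{i_k}. \]
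Now expand $\Xi^k=\sum\xi_{i_1}\cdots\xi_{i_k}X_{i_1}\cdots X_{i_k}$. For $k=m$,
the terms with distinct indices give the first assertion. Permuting the summation
indices by $\sigma$ and averaging over $\Sk_k$ gives \eqref{eq:power}.

(2) By \eqref{eq:power}, $\Xi^2=\frac12\sum_{i,j}\xi_i\xi_j[X_i,X_j]$. Here
$[X_i,X_j]\in\g$ and $\xi_i\xi_j\in S$ have the same parity.

(3) Put $N:=\Xi^{2k-1}$. The monomials occurring in $\Xi_{ab}$ and in $N_{ba}$
have odd length and parity $|a|+|b|$. By \eqref{eq:comm},
\[ \str(\Xi N)=\sum_{a,b}(-1)^{|a|}\,\Xi_{ab}N_{ba}
=-\sum_{a,b}(-1)^{|b|}N_{ba}\,\Xi_{ab}=-\str(N\Xi), \]
and $\Xi N=N\Xi=\Xi^{2k}$.
\end{proof}

\section{The Amitsur-Levitzki theorem for $\osp(1,2n)$}

\begin{thm}\label{thm:main}
If $m\geq4n+2$, then $\Ac_m(X_1,\dots,X_m)=0$ for all
$X_1,\dots,X_m\in\osp(1,2n)$.
\end{thm}

\begin{proof}
By multilinearity we may take the $X_i$ homogeneous. By Lemma \ref{lem:Xi} (2)
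and (3), $Y:=\Xi^2$ lies in $\g(S)$ and $c_j(Y)=0$ for all $j\geq1$. Proposition
\ref{prop:CH} then reads $\Xi^{4n+2}=Y^{2n+1}=0$. Thus $\Xi^m=0$, and Lemma
\ref{lem:Xi} (1) gives the result.
\end{proof}

We finish by showing that no smaller order works.

\begin{prop}\label{prop:sharp}
If $1\leq k\leq4n+1$, then $\Ac_k$ does not vanish identically on $\osp(1,2n)$.
\end{prop}

\begin{proof}
By \eqref{eq:power}, it suffices to find a family $X_1,\dots,X_m$ with
$\Xi^{4n+1}\neq0$. Let $e_1,\dots,e_{2n}$ be the canonical basis of $\CC^{2n}$.
The first column of a symmetric matrix can be prescribed, so there are matrices
$A_1,\dots,A_{2n}$ with $JA_i$ symmetric and $A_ie_1=e_i$. Take $m=2n+1$,
$X_i:=M(0,A_i)$ for $i\leq2n$, and $X_{2n+1}:=M(e_1,0)$. Then
$\xi_1,\dots,\xi_{2n}$ generate a Grassmann algebra, the element
$\eta:=\xi_{2n+1}$ has central square, and
\[ \Xi=M(\eta e_1,A),\qquad A:=\sum_{i=1}^{2n}\xi_iA_i. \]

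Put $a_j:=e_1^\T JA^je_1$, a homogeneous element of degree $j$ of the Grassmann
algebra. Let $\xi:=Ae_1=(\xi_1,\dots,\xi_{2n})^\T$. Since $JA$ is symmetric,
$e_1^\T JA=(J\xi)^\T$, and therefore
\[ a_0=0,\qquad a_1=\xi_{n+1},\qquad
a_2=(J\xi)^\T\xi=-2\sum_{i=1}^n\xi_i\xi_{n+i}. \]

The upper left entry of $\Xi$ is zero. So the lower right block of $\Xi^{4n+1}$
is the sum of all words of total weight $4n+1$ in $A$ (of weight $1$) and
$\eta^2e_1e_1^\T J$ (of weight $2$). The coefficient of $\eta^{2n+2}$ in this
block is
\[ \sum_{j_0+\dots+j_{n+1}=2n-1}
A^{j_0}e_1\,a_{j_1}\cdots a_{j_n}\,e_1^\T JA^{j_{n+1}}. \]
As $a_0=a_1^2=0$, in a nonzero term the indices $j_1,\dots,j_n$ are all positive
and at most one equals $1$. Their sum is at most $2n-1$. Hence one of them is
$1$, the others are $2$, and $j_0=j_{n+1}=0$. The coefficient is thus
\[ n\,a_1a_2^{n-1}\,e_1e_1^\T J
=(-2)^{n-1}\,n!\;\xi_{n+1}\Bigl(\prod_{i=2}^n\xi_i\xi_{n+i}\Bigr)\,
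e_1e_1^\T J\neq0. \qedhere \]
\end{proof}

\end{document}
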